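\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}

\title{Non-robustness of universal compression\\ for a single computable source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Along a random sequence of a computable stationary ergodic source, the
Kolmogorov complexity per letter converges to the entropy. V'yugin showed that
for every unbounded rate of growth of the randomness deficiency there is a
source, depending on this rate, for which the convergence can fail. We
construct one computable ergodic source for which it can fail at every
unbounded rate, computable or not. The Lempel--Ziv algorithms fail on the same
sequences. The entropies of the sources with this property are exactly the
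upper semicomputable Martin-L\"of random numbers in $(0,1)$. When the source
may depend on the rate, we obtain the largest possible oscillation, from $0$
to $1$, on one sequence for all universal codes.
\end{abstract}

\section{Introduction}

A universal code, such as that of Lempel and Ziv \cite{ZL77,ZL78}, compresses
almost every output of a stationary ergodic source $P$ down to its entropy
$H$. So does the optimal compression scheme, whose codeword for a word $x$ has
the length of its Kolmogorov complexity $K(x)$ \cite{ZvL70}. For computable
$P$, Hochman \cite{Hoc09} and Hoyrup \cite{Hoy12} proved that
$K(\omega^n)/n\to H$ for every Martin-L\"of random sequence $\omega$, where
$\omega^n=\omega_1\dots\omega_n$. These are the sequences whose deficiency of
randomness $d_P(\omega^n)$ is bounded. The problem of robustness is whether
the convergence survives when the deficiency grows sufficiently slowly.

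V'yugin \cite[Theorem~1]{Vyu03} proved that for every nonnegative
nondecreasing unbounded function $\sigma$ and every $0<\epsilon<1/4$ there are
a stationary ergodic measure $P$, computable with respect to $\sigma$ and of
entropy $0<H\le\epsilon$, and a sequence $\alpha$ such that
$d_P(\alpha^n)\le\sigma(n)$ for almost all $n$ and
\[
\liminf_{n\to\infty}K(\alpha^n)/n\le\epsilon,\qquad
\limsup_{n\to\infty}K(\alpha^n)/n\ge1/4 .
\]
The later versions \cite{Vyu11,Vyu16} have the same constants, and their
source also depends on $\sigma$. These results therefore leave open whether
each source has its own tolerance for growth of the deficiency. For Birkhoff's
theorem it does: a computable ergodic transformation with a computable
observable always tolerates some computable unbounded $\sigma$ \cite{Vyu16}.
The transformation of \cite{Vyu11,Vyu16} that tolerates no computable $\sigma$
is not ergodic.

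We show that compression behaves differently. Theorem~\ref{th1} gives a single
computable stationary ergodic measure such that, for \emph{every}
nondecreasing unbounded $\sigma$, the ratio $K(\alpha^n)/n$ oscillates between
$0$ and $H$ on some sequence of deficiency at most $\sigma$. Here $H$ can be
arbitrarily close to $1$. Together with a converse, Theorem~\ref{th3}, this
gives the following classification of computable ergodic sources of a given
entropy $h\in(0,1)$.
\begin{itemize}
\item If $h$ is computable, every source tolerates some computable $\sigma$.
\item If $h$ is neither computable nor Martin-L\"of random, every source
tolerates some $\sigma$ computable from $h$. For some source, every tolerated
$\sigma$ computes $h$.
\item If $h$ is Martin-L\"of random, some source tolerates no $\sigma$.
\end{itemize}
It also follows that the Shannon--McMillan--Breiman theorem can fail on a
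Schnorr random sequence. In V'yugin's setting, where $P$ depends on $\sigma$,
Theorem~\ref{th2} replaces $\epsilon$ and $1/4$ by $0$ and $1$ and allows any
upper semicomputable entropy in $[0,1)$. Section~\ref{codes} gives the
consequences for computable codes.

\section{Complexity and deficiency of randomness}\label{prelim}

We refer to \cite{SUV17} for algorithmic information theory and to
\cite{Shi96} for ergodic theory. Words and sequences are binary, and
logarithms have base $2$. We write $l(x)$ for the length of $x$, $\Lambda$ for
the empty word, and $x\subseteq y$ if $x$ is a prefix of $y$. For a set $S$ of
words, $\tilde S$ is the set of infinite sequences with a prefix in $S$. A
word of $S$ is \emph{minimal} if none of its proper prefixes is in $S$. The
measure of the set of sequences extending $x$ is denoted by $P(x)$.

Plain, prefix and monotone complexity are denoted by $K$, $KP$ and $Km$. They
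differ by $O(\log l(x))$, and $Km(x)\le KP(x)+O(1)$. The \emph{deficiency of
randomness} is
\[
d_P(x)=-\log P(x)-Km(x).
\]
As in \cite{Vyu03}, no oracle is used in $Km$. For computable $P$ the
deficiency is bounded from below. We also use the a priori semimeasure $M$. It
is lower semicomputable and satisfies $M(\Lambda)\le1$ and
$M(x)\ge2^{-Km(x)}$. Moreover,
\begin{equation}\label{semi}
\sum_{y\in S}M(y)\le M(x)
\end{equation}
for every prefix-free set $S$ of extensions of $x$.

Let $\Ent$ denote Shannon entropy. For a stationary measure $P$, the
conditional entropies $H_k=\Ent(\omega_1\mid\omega_2\dots\omega_{k+1})$
decrease to the entropy $H$ of $P$. If $P$ is computable, the $H_k$ are
uniformly computable. Hence $H$ is \emph{upper semicomputable}: it is the
limit of a computable decreasing sequence of rationals. If $P$ is also
ergodic, then \cite{ZvL70}
\begin{equation}\label{conv}
\lim_{n\to\infty}K(\omega^n)/n=H
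\end{equation}
for $P$-almost all $\omega$.

A real number is Martin-L\"of random if its binary expansion is random for the
uniform measure. Equivalently, $l(b)-KP(b)$ is bounded from above on the
prefixes $b$ of the expansion. Upper semicomputable random numbers are dense:
subtract Chaitin's halting probability from a rational.

An \emph{order} is a nondecreasing unbounded function from the nonnegative
integers to themselves.\footnote{A nonnegative nondecreasing unbounded real
function computes an order below it, so integer values are no restriction.}
The \emph{inverse order} of a strictly increasing function $N$ is
$n\mapsto\max\{j\ge1:N(j)\le n\}$, where $\max\emptyset=0$. Adapting the
degrees of stability of \cite{Vyu16}, we call an order $\sigma$ a
\emph{degree of robustness} for $P$ if (\ref{conv}) holds for every $\omega$
with $d_P(\omega^n)\le\sigma(n)+O(1)$.

Sequences of small deficiency will be obtained as follows. Fix a measure $P$
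that is positive on all words, and an order $\sigma\ge1$. Let $B$ be the set
of minimal words $y$ with
\[
M(y)\ge2^{\sigma(l(y))}P(y).
\]
Let $Z_1,Z_2,\dots$ be random variables whose values are words or infinite
sequences. We say that they \emph{approximate} $P$ if
\begin{gather}
\lim_{k\to\infty}\Pr\{y\subseteq Z_k\}=P(y)\quad\text{for every word }y,
\label{app1}\\
\lim_{L\to\infty}\ \sup_k\
\Pr\{Z_k\text{ has a prefix }y\in B\text{ with }l(y)>L\}=0.\label{app2}
\end{gather}
A set $D$ of words is \emph{attainable} if
$\Pr\{Z_k\text{ has a prefix in }D\}\to1$ for some variables $Z_k$
approximating $P$. The next proposition is proved in Appendix~1.

\begin{proposition}\label{ext}
1) Condition (\ref{app2}) holds if, for some constant $C$ and all $k$ and $y$,
\begin{equation}\label{dom}
\Pr\{y\subseteq Z_k\}\le C\,2^{\sigma(l(y))}P(y).
\end{equation}
2) For any countable family of attainable sets there is an infinite sequence
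$\alpha$ that has a prefix in each of them and satisfies
$d_P(\alpha^n)\le\sigma(n)$ for all $n$.
\end{proposition}

\section{Non-robustness property of the optimal compression scheme}\label{main}

In the first theorem the measure is computable without an oracle and is chosen
before the order.

\begin{theorem}\label{th1}
For every upper semicomputable $h\in(0,1)$ there is a computable stationary
ergodic measure $P$ of entropy $h$ with the following property. Let $\sigma$
be any order, and suppose that

(i) $h$ is Martin-L\"of random, or

(ii) $h$ is not computable with respect to $\sigma$.

\noindent
Then there is an infinite sequence $\alpha$ such that
$d_P(\alpha^n)\le\sigma(n)$ for almost all $n$ and
\begin{equation}\label{osc1}
\liminf_{n\to\infty}\frac{K(\alpha^n)}{n}=0,\qquad
\limsup_{n\to\infty}\frac{K(\alpha^n)}{n}=h.
\end{equation}
If $h$ is not computable, then one sequence $\alpha$ serves all computable
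orders $\sigma$.
\end{theorem}

By Theorem~\ref{th3} below, the upper limit cannot exceed $h$ for a fixed
computable source and a sufficiently slow order. It can if the source depends
on the order.

\begin{theorem}\label{th2}
For every order $\sigma$ and every upper semicomputable $h\in[0,1)$ there are
a stationary ergodic measure $P$ of entropy $h$, computable with respect to
$\sigma$, and an infinite sequence $\alpha$ such that
$d_P(\alpha^n)\le\sigma(n)$ for almost all $n$ and
\begin{equation}\label{osc2}
\liminf_{n\to\infty}\frac{K(\alpha^n)}{n}=0,\qquad
\limsup_{n\to\infty}\frac{K(\alpha^n)}{n}=1.
\end{equation}
\end{theorem}

Both measures come from one construction, a form of cutting and stacking
\cite{Shi96} written in terms of words. It uses two known devices. Repeating a
long block lowers the entropy while hardly changing the frequencies of short
words. Rare stretches of coin tossing produce words of high complexity, as in
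\cite{Vyu03}. The main point is that we make the probability of repetition at
each step comparable to the current decrease of an approximation to $h$. The
measure then stays computable, while the total probability of late repetitions
tends to zero as slowly as this approximation converges.

\medskip
{\it Construction}.
Fix a computable sequence of rationals $q_0>1>q_1>q_2>\dots$ with limit $h$.
If $h=0$, take $q_j=1/(j+1)$ for $j\ge1$. Let $k_s$ be the least even integer
with $k_s\ge2^{s+2}/q_{2s+3}$. The construction has as parameters even
integers $m_s\ge k_s$ and numbers $\eta_s\in\{0,1/k_s\}$, $s\ge0$. Put $n_0=1$
and $n_{s+1}=m_sn_s$.

We define distributions $\mu_s$ on words of length $n_s$. Let $\mu_0$ be
uniform. To draw a word from $\mu_{s+1}$, draw $u$ from $\mu_s$ and continue
it to length $n_{s+1}$ by one of three rules, chosen independently of $u$:
\begin{itemize}
\item[(I)] with probability $(1-\eta_s)(1-\delta_s)$, append $m_s-1$
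independent words with distribution $\mu_s$;
\item[(II)] with probability $(1-\eta_s)\delta_s$, append $m_s-1$ copies of $u$;
\item[(III)] with probability $\eta_s$, append independent uniform bits.
\end{itemize}

It remains to choose $\delta_s$. Put $h_s=\Ent(\mu_s)/n_s$. The entropies per
letter under the three rules are $h_s$, $h_s/m_s$, and a number in $[h_s,1]$.
The entropy of a mixture of three distributions is at least their mean entropy
and exceeds it by at most $\log3$. Since
$\eta_s+3/m_s\le4/k_s\le2^{-s}q_{2s+3}$, every $\delta_s\in[0,1]$ gives
\begin{equation}\label{ent}
(1-\delta_s)h_s\le h_{s+1}\le(1-\delta_s)h_s+2^{-s}q_{2s+3}.
\end{equation}
We maintain the condition $q_{2s+1}<h_s<q_{2s}$, which holds for $h_0=1$. The
number $h_{s+1}$ is a computable continuous function of $\delta_s$. By
(\ref{ent}) it exceeds $q_{2s+2}$ at $\delta_s=0$ and is at most $q_{2s+3}$ at
$\delta_s=1$. A search therefore finds a rational $\delta_s\in(0,1)$ with
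$q_{2s+3}<h_{s+1}<q_{2s+2}$.

\medskip
{\it Properties of the construction}.
The numbers $h_s$ decrease to $h$. Put $\Delta_s=h_s-h_{s+1}$. From
(\ref{ent}) we get
\begin{equation}\label{delta}
q_{2s+1}-q_{2s+2}<\Delta_s\le\delta_s\le\Delta_s/h_s+2^{-s}.
\end{equation}
Thus $\sum_s\delta_s<\infty$ if $h>0$. If $h=0$, we still have
$\delta_s\to0$, because $h_{s+1}/h_s\ge q_{2s+3}/q_{2s}\to1$.

For a nonempty word $x$, let $f_x(w)$ be the number of occurrences of $x$ in
$w$ divided by $l(w)$, and put $f_\Lambda=1$. Let $P_s(x)$ be the mean of
$f_x$ under $\mu_s$. By Lemma~\ref{limit} (Appendix~2), the limit
$P(x)=\lim_sP_s(x)$ defines a stationary ergodic measure of entropy $h$. This
measure is computable with respect to the parameters, is positive on all
words, and satisfies
\begin{equation}\label{half}
P(x)\ge P_s(x)/2\quad\text{for all }x\text{ and }s.
\end{equation}

For $t\ge1$, draw $u$ from $\mu_t$ and independently draw $i$ uniformly from
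$\{0,\dots,n_t/2-1\}$. Let $V_t$ be the periodic sequence $uuu\dots$ with its
first $i$ letters deleted. Put $Q_t(y)=\Pr\{y\subseteq V_t\}$. We need three
facts about $Q_t$.

First, if $u$ was formed by rule (I) or (II), its first half consists of
blocks that each have distribution $\mu_{t-1}$. Counting occurrences inside
these blocks gives $Q_t(y)\ge(1-\eta_{t-1})P_{t-1}(y)$, and the right side
tends to $P(y)$. Both $Q_t$ and $P$ sum to $1$ over the words of a given
length. Hence
\begin{equation}\label{Q1}
\lim_{t\to\infty}Q_t(y)=P(y).
\end{equation}

Second, the first $n_t/2$ letters of $V_t$ lie inside the first copy of $u$,
so
\begin{equation}\label{Q2}
Q_t(y)\le2P_t(y)\le4P(y)\quad\text{if }l(y)\le n_t/2.
\end{equation}

Third, let $r>t$ and let $w=uu\dots u$ have length $n_r$. Consider the
positions of $w$ that lie both in its first half and in the first half of a
copy of $u$. There are $n_r/4$ of them, and a word of length at most $n_r/2$
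starting at one of them fits in $w$. Therefore
\begin{equation}\label{Q3}
\E f_y(w)\ge Q_t(y)/4\quad\text{if }l(y)\le n_r/2.
\end{equation}

We will apply Proposition~\ref{ext} to the sets
\begin{align*}
D_j&=\{y:\ l(y)\ge j,\ y\text{ has a period }p\le\sqrt{l(y)}\},\\
E_j(a)&=\{y:\ l(y)\ge j,\ K(y)\ge(a-1/j)\,l(y)\},
\end{align*}
where $j\ge1$. Words of $D_j$ have complexity $O(\sqrt{l(y)})$. So a sequence
$\alpha$ with a prefix in every $D_j$ and every $E_j(a)$ satisfies
$\liminf K(\alpha^n)/n=0$ and $\limsup K(\alpha^n)/n\ge a$.

\medskip
{\it Proof of Theorem~\ref{th1}}.
Take $\eta_s=0$ and $m_s=k_sn_s$. Then $P$ is computable. Let $\sigma_0$ be
the computable order given by part 1) of Theorem~\ref{th3}, whose proof does
not depend on this section. Replace $\sigma$ by
$\max(1,\min(\sigma,\sigma_0))$. This preserves hypothesis (ii), and now
$d_P(\alpha^n)\le\sigma(n)$ implies $\limsup K(\alpha^n)/n\le h$.

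The sets $E_j(h)$ are attainable: let every $Z_k$ have distribution $P$, and
use (\ref{conv}). It remains to prove that the sets $D_j$ are attainable.

Let $Y_t$ be the prefix of $V_t$ of length $n_{t+1}/2$, and put
$R_t(y)=\Pr\{y\subseteq Y_t\}$. The word $Y_t$ has period $n_t$ and length at
least $n_t^2$, so it lies in $D_j$ whenever $t\ge j$. By (\ref{Q1}),
$R_t(y)\to P(y)$. Rule (I) and inequality (\ref{Q3}) for rule (II) give
\[
P_{t+1}(y)\ge(1-\delta_t)P_t(y)+\delta_tR_t(y)/4 .
\]
The product $\pi=\prod_t(1-\delta_t)$ is positive. Iterating the last
inequality and using $\Delta_t\le\delta_t$, we obtain
\begin{equation}\label{key}
\sum_{t\ge1}\Delta_tR_t(y)\le CP(y)\quad\text{for all }y,
\qquad\text{where }C=4/\pi .
\end{equation}

{\it Case (i)}. For an integer $c\ge1$, let $B_c$ be the set of minimal words
$y$ with $M(y)>2^cP(y)$. By (\ref{semi}), $\sum_{y\in B_c}P(y)\le2^{-c}$.
Define
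\[
e_t=\sum_{c\ge1}\Pr\{Y_t\text{ has a prefix }y\text{ with }M(y)>2^cP(y)\}.
\]
These numbers are uniformly lower semicomputable, because the inequality
$M(y)>2^cP(y)$ is enumerable and $Y_t$ has a computable finite distribution.
By (\ref{key}),
\[
\sum_t\Delta_te_t=\sum_c\sum_{y\in B_c}\sum_t\Delta_tR_t(y)
\le C\sum_c2^{-c}=C.
\]
Since $h$ is Martin-L\"of random, Lemma~\ref{omega} (Appendix~1) gives a
constant $C'$ and infinitely many $t$ with $e_t\le C'$.

A word $y\in B$ of length greater than $L$ satisfies $M(y)>2^cP(y)$ for all
$c\le\sigma(L)-1$. Hence, for these $t$ and for $\sigma(L)>1$, the probability
that $Y_t$ has such a prefix is at most $C'/(\sigma(L)-1)$. This is
(\ref{app2}). So a subsequence of the $Y_t$ approximates $P$, and every $D_j$
is attainable.

{\it Case (ii)}. There are infinitely many $s\ge1$ with
\begin{equation}\label{slow}
h_s-h\ge2^{-\sigma(s)},
\end{equation}
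since otherwise $h$ could be computed from $\sigma$. For such $s$, choose
$t\ge s$ with probability $\Delta_t/(h_s-h)$ and let $Z_s=Y_t$. These
variables satisfy (\ref{app1}), and $Z_s\in D_j$ for $s\ge j$. If $l(y)\le s$,
then $l(y)\le n_t/2$ for all $t\ge s$, so $\Pr\{y\subseteq Z_s\}\le4P(y)$ by
(\ref{Q2}). If $l(y)>s$, then (\ref{key}) and (\ref{slow}) give
\[
\Pr\{y\subseteq Z_s\}\le\frac{CP(y)}{h_s-h}\le C\,2^{\sigma(l(y))}P(y).
\]
Thus (\ref{dom}) holds, and every $D_j$ is attainable.

{\it All computable orders}. Let $h$ be noncomputable and let
$\tau_1,\tau_2,\dots$ list the computable orders. Each order
$\min_{i\le k}\tau_i$ satisfies (\ref{slow}) infinitely often. So we can
choose $s_1<s_2<\dots$ such that the numbers $v_k=\min_{i\le k}\tau_i(s_k)$
are positive and strictly increasing, and $h_{s_k}-h\ge2^{-v_k}$. Put
$\sigma(n)=v_k$ for $s_k\le n<s_{k+1}$, and $\sigma(n)=1$ for $n<s_1$. Then
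$\sigma(n)\le\tau_i(n)$ for $n\ge s_i$; in particular, $\sigma$ is eventually
at most $\sigma_0$. This order satisfies (\ref{slow}) at every $s_k$, which is
all that the argument of case (ii) requires.
$\bigtriangleup$

\medskip
{\it Proof of Theorem~\ref{th2}}.
We may assume $\sigma\ge1$. Take $\eta_s=1/k_s$ and put
\[
\gamma_s=\prod_{j=0}^{s}\frac{q_{2j+1}-q_{2j+2}}{2}.
\]
For even $t$ let $m_t=k_t$. For even $t\ge2$ choose $m_{t-1}$, using $\sigma$,
so large that
\begin{equation}\label{grow}
2^{\sigma(n_t/2)}\ge k_t^2/\gamma_{t+1}.
\end{equation}
Then $P$ is computable with respect to $\sigma$. By monotonicity,
$2^{\sigma(n_s/2)}\ge1/\gamma_s$ for every $s\ge2$, even or odd.

We first check (\ref{dom}) for the variables $V_t$, $t\ge2$. For
$l(y)\le n_t/2$ it follows from (\ref{Q2}). Otherwise take $r>t$ with
$n_{r-1}/2<l(y)\le n_r/2$. By (\ref{delta}), with probability at least
$\gamma_{r-1}$ a word drawn from $\mu_r$ is obtained from its initial
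$\mu_t$-block by rule (II) at each of the steps $t,\dots,r-1$. Hence
(\ref{Q3}) gives $P_r(y)\ge\gamma_{r-1}Q_t(y)/4$, and by (\ref{half})
\[
Q_t(y)\le8P(y)/\gamma_{r-1}\le8\cdot2^{\sigma(l(y))}P(y).
\]
Together with (\ref{Q1}), this shows that the $V_t$ approximate $P$. They are
periodic, so every $D_j$ is attainable.

Now let $t\ge2$ be even. Take $u$ and $i$ as in the definition of $V_t$,
continue $u$ by rule (III), and delete the first $i$ letters. Call the
resulting word $W_t$. If $l(y)\le n_t/2$, then
$\Pr\{y\subseteq W_t\}=Q_t(y)$. This gives (\ref{app1}), and also (\ref{dom})
for such $y$. For every $y$, counting occurrences at the first $n_t/2$
positions gives
\[
P_{t+1}(y)\ge\eta_t\,\frac{n_t/2}{n_{t+1}}\Pr\{y\subseteq W_t\}
=\frac{\Pr\{y\subseteq W_t\}}{2k_t^2}.
\]
By (\ref{half}) and (\ref{grow}), this yields (\ref{dom}) with $C=4$ for
$l(y)>n_t/2$. So the $W_t$ approximate $P$.

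Each value of $W_t$ has probability at most $2^{-(n_{t+1}-n_t)}$, and fewer
than $2^{n_{t+1}-2n_t}$ words have complexity below $n_{t+1}-2n_t$. Therefore
\[
\Pr\{K(W_t)\ge(1-2/m_t)\,l(W_t)\}\ge1-2^{-n_t},
\]
and every $E_j(1)$ is attainable. Proposition~\ref{ext} and the bound
$K(x)\le l(x)+O(1)$ give (\ref{osc2}).
$\bigtriangleup$

\medskip
A \emph{Schnorr test} is a uniformly effectively open sequence of sets $U_k$
whose measures $P(U_k)\le2^{-k}$ are uniformly computable. A sequence is
\emph{Schnorr random} if it avoids $\bigcap_kU_k$ for every such test. The
theorem of Hochman and Hoyrup does not extend to these
sequences.\footnote{A statement of Shannon--McMillan--Breiman type for Schnorr
random points appears in \cite[Theorem~7]{Day18}. We do not use it and have
not compared its exact formulation with ours. By Corollary~\ref{schnorr}, the
existence of the limit at all such points needs a hypothesis beyond
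computability and ergodicity of the measure.}

\begin{corollary}\label{schnorr}
For every noncomputable upper semicomputable $h\in(0,1)$ there are a
computable stationary ergodic measure $P$ of entropy $h$ and a sequence
$\alpha$, Schnorr random for $P$, such that $-\frac1n\log P(\alpha^n)$ has
lower limit $0$ and upper limit $h$.
\end{corollary}
{\it Proof}.
Take $\alpha$ from the last assertion of Theorem~\ref{th1}. Then
$|d_P(\alpha^n)|=O(\log n)$, so the two limits are given by (\ref{osc1}).

Suppose that $\alpha\in\bigcap_kU_k$ for a Schnorr test. Write
$U_k=\tilde X_k$, where the $X_k$ are uniformly decidable prefix-free sets of
words of length at least $k$. Their union $X$ is decidable and contains
infinitely many prefixes of $\alpha$. The series $\sum_k\sum_{y\in X_k}P(y)$
has a computable sum. So there is a computable strictly increasing $N$ such
that the sets $S_j=\{y\in X:l(y)\ge N(j)\}$ satisfy $P(\tilde S_j)\le2^{-2j}$.
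The inverse order $\sigma$ of $N$ is computable, and
$\alpha^n\in S_{\sigma(n)}$ for infinitely many $n$. This contradicts part 2)
of Lemma~\ref{coding} (Appendix~1).
$\bigtriangleup$

\section{Non-robustness property of computable codes}\label{codes}

A \emph{code} $\phi$ is a computable family of injective maps
$\phi_n:\{0,1\}^n\to\{0,1\}^*$. Its compression ratio on a word $x$ of length
$n$ is $\rho_\phi(x)=l(\phi_n(x))/n$. The code is \emph{universal} if, for
every computable stationary ergodic measure, $\rho_\phi(\omega^n)$ converges
to the entropy almost surely. Since $x$ can be recovered from $\phi_n(x)$ and
$n$, we have
\begin{equation}\label{Kcode}
K(x)\le l(\phi_n(x))+O(\log n).
\end{equation}

In \cite{Vyu03,Vyu11,Vyu16} the sequence on which a universal code fails
depends on the code. This dependence can be removed.

\begin{proposition}\label{allcodes}
The sequence $\alpha$ in Theorem~\ref{th2} can be chosen so that every
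universal code $\phi$ satisfies
\[
\liminf_{n\to\infty}\rho_\phi(\alpha^n)=0,\qquad
\limsup_{n\to\infty}\rho_\phi(\alpha^n)\ge1 .
\]
\end{proposition}
{\it Proof}.
Each value of $V_t$ is a periodic sequence. It is an atom of the uniform
measure on its shifts, which is computable, stationary and ergodic and has
entropy $0$. So the ratio of any universal code $\phi$ tends to $0$ along it.
The $V_t$ approximate $P$, and hence the sets
$\{y:l(y)\ge j,\ \rho_\phi(y)\le1/j\}$ are attainable. There are countably
many pairs $(\phi,j)$, so we may add all these sets to the family used in the
proof of Theorem~\ref{th2}. The bound on the upper limit follows from
(\ref{Kcode}).
$\bigtriangleup$

\medskip
The Lempel--Ziv algorithms cut the input into phrases, each being the shortest
block that has not appeared before. In one variant only earlier phrases count
as appearances, and in the other all earlier subwords do. In both, the phrases
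other than the last are distinct, and each is encoded by $O(\log n)$ bits for
an input of length $n$. These codes are non-robust for a fixed source.

\begin{proposition}\label{LZ}
For both variants $\phi$ of the Lempel--Ziv algorithm, the sequences $\alpha$
constructed for Theorem~\ref{th1} satisfy
\[
\liminf_{n\to\infty}\rho_\phi(\alpha^n)=0,\qquad
\limsup_{n\to\infty}\rho_\phi(\alpha^n)\ge h .
\]
\end{proposition}
{\it Proof}.
For infinitely many $n$ the word $\alpha^n$ has a period at most $\sqrt n$,
and so has at most $\sqrt n$ distinct subwords of each length. For any $L$ it
then has at most $L\sqrt n+n/L+1$ phrases. Taking $L=\lceil n^{1/4}\rceil$
gives $\rho_\phi(\alpha^n)=O(n^{-1/4}\log n)$. The second assertion follows
from (\ref{osc1}) and (\ref{Kcode}).
$\bigtriangleup$

\section{Robustness property of sources with nonrandom entropy}\label{robust}

The conditions on $h$ in Theorem~\ref{th1} are necessary, and the upper limit
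in (\ref{osc1}) is the best possible. Part 1) below is essentially V'yugin's
stable form of the ergodic theorem \cite{Vyu16} combined with block coding.
The new assertion is part 2).

\begin{theorem}\label{th3}
Let $P$ be a computable stationary ergodic measure of entropy $H$.

1) There is a computable order $\sigma_0$ such that
$d_P(\omega^n)\le\sigma_0(n)+O(1)$ implies $\limsup_nK(\omega^n)/n\le H$.

2) If $H$ is not Martin-L\"of random, then $P$ has a degree of robustness
computable with respect to $H$.
\end{theorem}
{\it Proof}.
1) By Lemma~\ref{birk} (Appendix~2) there is a computable strictly increasing
function $N_0$ such that, with probability at least $1-2^{-2j}$,
\[
\max_{l(x)\le j}|f_x(\omega^n)-P(x)|\le1/j\quad\text{for all }n\ge N_0(j).
\]
Using rational approximations to $P$, choose uniformly decidable sets $S_j$ of
words of length at least $N_0(j)$ as follows. The set $S_j$ contains every
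such word for which this maximum exceeds $2/j$, and no word for which it is at
most $1/j$. Then $P(\tilde S_j)\le2^{-2j}$. Let $\sigma_0$ be the inverse
order of $N_0$. If $d_P(\omega^n)\le\sigma_0(n)+O(1)$, part 2) of
Lemma~\ref{coding} shows that $f_x(\omega^n)\to P(x)$ for every $x$.

Fix $r$ and a prefix code for all words $x$ of length $r$ with codeword
lengths $c(x)=\lceil-\log(P(x)/2+2^{-r-1})\rceil$. There are $r$ ways to cut
$\omega^n$ into consecutive blocks of length $r$, leaving fewer than $r$
letters at each end. Averaged over these ways, the total length of the
codewords is $(n/r)\sum_xf_x(\omega^n)c(x)$. Using the best way for each $n$,
we get
\[
\limsup_{n\to\infty}\frac{K(\omega^n)}{n}
\le\frac1r\sum_{l(x)=r}P(x)\bigl(2-\log P(x)\bigr).
\]
The right side tends to $H$ as $r\to\infty$.

2) Let $N(k)$ be the computable function from Proposition~\ref{drop}
(Appendix~2). For a word $b$ of length $j$, let $k(b)$ be the first $k\ge j$
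for which a parallel search confirms $H_k<0.b+2^{1-j}$. If $b$ is a prefix of
the binary expansion of $H$, the search ends and
\begin{equation}\label{kb}
H_{k(b)}-H+2^{-k(b)}\le3\cdot2^{-l(b)}.
\end{equation}
Since $H$ is not random, for every $c\ge1$ its expansion has a prefix $b_c$
with $KP(b_c)\le l(b_c)-2c$. Such a prefix can be found with oracle $H$,
because $KP$ is upper semicomputable. Take a strictly increasing function
$N_1(c)\ge\max(N(k(b_c)),2^c)$ computable with respect to $H$. Let $\sigma_1$
be its inverse order, so that $\sigma_1(n)\le\log n$. We claim that
$\sigma=\min(\sigma_0,\sigma_1)$ is a degree of robustness.

Suppose that $d_P(\omega^n)\le\sigma(n)+O(1)$, and fix a rational $q<H$.
Choose a decidable set $S$ with
\[
\{y:P(y)\ge2^{1-q\,l(y)}\}\subseteq S\subseteq\{y:P(y)\ge2^{-q\,l(y)}\},
\]
and put $S_b=\{y\in S:l(y)\ge N(k(b))\}$. By Proposition~\ref{drop} and
(\ref{kb}), there is an integer $a$, independent of $c$, such that
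$P(\tilde S_{b_c})\le2^{a-l(b_c)}$. Apply part 1) of Lemma~\ref{coding} with
$j_b=l(b)-a$. Every word of $S_{b_c}$ then has a prefix of deficiency at least
$2c-O(1)$.

If $\omega^n\in S$ and $c=\sigma_1(n)\ge1$, then $\omega^n\in S_{b_c}$. But
all prefixes of $\omega^n$ have deficiency at most $c+O(1)$. Hence
$\omega^n\notin S$ for almost all $n$, and for these $n$
\[
Km(\omega^n)=-\log P(\omega^n)-d_P(\omega^n)\ge qn-\log n-O(1).
\]
As $q<H$ was arbitrary, $\liminf_nK(\omega^n)/n\ge H$. Part 1) gives the
opposite bound.
$\bigtriangleup$

\medskip
Theorems~\ref{th1} and~\ref{th3} give the classification stated in the
introduction. In particular, we have the following.

\begin{corollary}
A number $h\in[0,1]$ is the entropy of a computable stationary ergodic measure
with no degree of robustness if and only if it is upper semicomputable and
Martin-L\"of random. It is the entropy of such a measure with no computable
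degree of robustness if and only if it is upper semicomputable and not
computable.
\end{corollary}

\section{Appendix~1}

{\bf Control of the deficiency of randomness}.
Proposition~\ref{ext} develops the supermartingale argument of
\cite[Appendix~1]{Vyu03}. The quantity kept small is $M/P$, which is at least
$2^{d_P}$.

\medskip
{\it Proof of Proposition~\ref{ext}}.
1) For $y\in B$, inequality (\ref{dom}) gives $\Pr\{y\subseteq Z_k\}\le CM(y)$.
The series $\sum_{y\in B}M(y)$ converges by (\ref{semi}), and (\ref{app2})
follows.

2) Call a word or sequence \emph{admissible} if it has no prefix in $B$. Every
prefix $y$ of an admissible sequence satisfies $M(y)<2^{\sigma(l(y))}P(y)$,
and hence $d_P(y)<\sigma(l(y))$. The empty word is admissible because
$\sigma(0)\ge1$.

Let $x$ be an admissible word, and let $B(x)$ be the set of its extensions in
$B$. By (\ref{semi}),
\[
\sum_{y\in B(x)}P(y)\le2^{-\sigma(l(x))}\sum_{y\in B(x)}M(y)
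\le2^{-\sigma(l(x))}M(x)<P(x).
\]
Let $D$ be attainable by means of variables $Z_k$. The probability that $Z_k$
is an admissible extension of $x$ equals
\[
\Pr\{x\subseteq Z_k\}-\sum_{y\in B(x)}\Pr\{y\subseteq Z_k\}.
\]
By (\ref{app1}) and (\ref{app2}) it tends to $P(x)-\sum_{y\in B(x)}P(y)>0$. So
for large $k$ some value of $Z_k$ is an admissible extension of $x$ and has a
prefix $z\in D$. The longer of the words $x$ and $z$ is admissible, extends
$x$, and has a prefix in $D$.

Add to the given family the sets $\{y:l(y)\ge j\}$, which are attainable by
variables with distribution $P$. Starting from $\Lambda$, apply the preceding
step to each set in turn. The union of the resulting words is the required
sequence.
$\bigtriangleup$

\medskip
The next lemma is a variant of a criterion for randomness of semicomputable
reals given by Bienvenu and Shen \cite{BS11}; see also \cite{KS01}.

\begin{lemma}\label{omega}
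Let $h_1>h_2>\dots$ be uniformly computable reals with a Martin-L\"of random
limit $h$. Let $e_t\ge0$ be uniformly lower semicomputable, and suppose that
$\sum_t(h_t-h_{t+1})e_t\le C<\infty$. Then $\liminf_te_t<\infty$.
\end{lemma}
{\it Proof}.
The sets $J_c=\{t:e_t>2^c\}$ are uniformly enumerable, and
$\sum_{t\in J_c}(h_t-h_{t+1})\le C2^{-c}$. Let $U_c$ be the union of the
intervals $(2h_t-h_s,h_s)$ over all $s<t$ with $\{s,\dots,t-1\}\subseteq J_c$.
These sets are uniformly effectively open.

Consider a maximal run of consecutive elements of $J_c$, finite or infinite,
starting at $a$. Let $\lambda$ be the sum of $h_t-h_{t+1}$ over the run. All
intervals arising from this run lie in $(h_a-2\lambda,h_a)$. So $U_c$ has
Lebesgue measure at most $2C2^{-c}$.

If $e_t\to\infty$, then each $J_c$ contains all integers from some $s$ on, and
$2h_t-h_s<h<h_s$ for large $t$. Thus $h\in\bigcap_cU_c$, contrary to the
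randomness of $h$.
$\bigtriangleup$

\medskip
Lower bounds for the deficiency come from a standard coding argument, used in
a similar way in \cite{Vyu16}.

\begin{lemma}\label{coding}
Let $P$ be a computable measure.

1) Suppose that an algorithm, whenever it halts on a word $b$, outputs an
integer $j_b$ and a decision procedure for a set $S_b$ of words. There is a
constant $C$ such that, whenever $P(\tilde S_b)\le2^{-j_b}$, every word of
$S_b$ has a prefix $y$ with $d_P(y)\ge j_b-KP(b)-C$.

2) Let $S_1,S_2,\dots$ be uniformly decidable with $P(\tilde S_j)\le2^{-2j}$,
and let $\sigma$ be an order. If $d_P(\omega^n)\le\sigma(n)+O(1)$, then
$\omega^n\notin S_{\sigma(n)}$ for almost all $n$.
\end{lemma}
{\it Proof}.
1) Given $b$, enumerate from below the weights $2^{j_b}P(y)$ of the minimal
words $y$ of $S_b$, stopping if their total would exceed $1$. If
$P(\tilde S_b)\le2^{-j_b}$, this never happens. The coding theorem then gives
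$KP(y\mid b)\le-\log P(y)-j_b+O(1)$. It remains to use
$Km(y)\le KP(b)+KP(y\mid b)+O(1)$.

2) If $\omega^n\in S_j$ for $j=\sigma(n)$, part 1) gives a prefix $y$ of
$\omega^n$ with $2j-O(\log(j+1))\le d_P(y)\le j+O(1)$. This bounds $j$, and
hence $n$.
$\bigtriangleup$

\section{Appendix~2}

{\bf Estimates from ergodic theory}.
We first verify the properties of the measure constructed in
Section~\ref{main}.

\begin{lemma}\label{limit}
The limit $P(x)=\lim_sP_s(x)$ exists and defines a stationary ergodic measure
of entropy $h$. This measure is computable with respect to the sequences
$(m_s)$ and $(\eta_s)$, is positive on all words, and satisfies (\ref{half}).
\end{lemma}
{\it Proof}.
Under rules (I) and (II) every block has distribution $\mu_s$. Hence
$P_{s+1}(x)\ge(1-\eta_s)P_s(x)$. Put $\theta_s=\prod_{t\ge s}(1-\eta_t)$.
Since $\eta_t\le2^{-t-2}$, we have $\theta_s\ge1-2^{-s-1}$. The sequence
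$\theta_sP_s(x)$ is nondecreasing, so the limit exists and
$P(x)\ge\theta_sP_s(x)$. This gives (\ref{half}). It also gives positivity,
since every $\mu_s$ has full support.

Both $f_{x0}(w)+f_{x1}(w)$ and $f_{0x}(w)+f_{1x}(w)$ differ from $f_x(w)$ by
at most $1/l(w)$. Thus $P$ is a stationary measure. The sum of $P_s$ over the
words of a length $l$ with $1\le l\le n_s$ is $1-(l-1)/n_s$. Together with
$P\ge\theta_sP_s$, this gives $|P(x)-P_s(x)|\le2^{-s}+l(x)/n_s$, which proves
computability.

Let $s\ge2$ and $N=sn_s$. Take a concatenation of $m_s$ independent
$\mu_s$-blocks, and let $\nu_s$ be the distribution of its subword of length
$N$ at a uniformly chosen position. For $l(y)=N$,
\[
P(y)\ge\theta_{s+1}P_{s+1}(y)\ge\theta_s(1-\delta_s)(1-s/m_s)\,\nu_s(y).
\]
The coefficient tends to $1$. So the distribution of $\omega^N$ under $P$ is a
mixture in which $\nu_s$ has weight $1-o(1)$. In particular, its entropy is
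$\Ent(\nu_s)+o(N)$.

Given the position modulo $n_s$, the subword consists of $s-1$ complete
independent $\mu_s$-blocks and $n_s$ further letters. Therefore
\[
(s-1)n_sh_s\le\Ent(\nu_s)\le(s-1)n_sh_s+n_s+\log n_s .
\]
Dividing by $N$, we see that the entropy of $P$ is $\lim_sh_s=h$.

The value of $f_x$ on the subword differs by at most $1/s+l(x)/n_s$ from its
average over the $s-1$ blocks. That average has mean $P_s(x)$ and variance at
most $1/(s-1)$. Hence $f_x(\omega^{sn_s})\to P(x)$ in $P$-probability. The
almost sure limit of $f_x(\omega^n)$, which exists by Birkhoff's theorem, is
therefore constant for every $x$. This is equivalent to ergodicity.
$\bigtriangleup$

\medskip
From now on $P$ is any computable stationary ergodic measure, of entropy $H$.
Let $T$ be the left shift and $A_nF=\frac1n\sum_{i=0}^{n-1}F\circ T^i$. We use
the maximal ergodic inequality $P\{\sup_nA_nF>\epsilon\}\le\E F/\epsilon$ for
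$F\ge0$. We also use the following effective ergodic theorem; see
\cite{AGT10}, or \cite[Section~3.2]{Vyu16} for a short proof.

\begin{lemma}\label{birk}
Given a rational-valued function $F$ of finitely many coordinates and a
rational $\epsilon>0$, one can compute an $N$ such that
\[
P\Bigl\{\sup_{n\ge N}|A_nF-\E F|>\epsilon\Bigr\}\le\epsilon .
\]
\end{lemma}

The last estimate is a quantitative form of the lower half of the sandwich
argument of Algoet and Cover \cite{AC88}. For Theorem~\ref{th3} it is
essential that the bound is linear in $H_k-H$.

\begin{proposition}\label{drop}
There is a computable function $N(k)$ with the following property. For every
$q<H$ there is a constant $C$ such that, for all $k$,
\[
P\{\omega:P(\omega^n)\ge2^{-qn}\text{ for some }n\ge N(k)\}
\le C\,(H_k-H+2^{-k}).
\]
\end{proposition}
{\it Proof}.
Put
\[
g_k(\omega)=-\log P(\omega_1\mid\omega_2\dots\omega_{k+1}),\qquad
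g_\infty(\omega)=-\log P(\omega_1\mid\omega_2\omega_3\dots).
\]
Then $\E g_k=H_k$ and $\E g_\infty=H$. We can effectively find a
rational-valued function $F_k$ of $k+1$ coordinates such that
$0\le F_k\le g_k$ almost surely and $\E F_k>H_k-2^{-k}$. To do so, approximate
$g_k$ from below on the words whose measure has been found to be positive, use
the value $0$ on the others, and wait until the inequality is confirmed.
Lemma~\ref{birk} applied to $F_k$ gives a computable $N(k)>k^2$ such that,
outside a set of measure at most $2^{-k}$,
\begin{equation}\label{s1}
A_ng_k\ge H-2^{1-k}\quad\text{for all }n\ge N(k).
\end{equation}

Fix $q<H$ and put $\epsilon=(H-q)/4$. Let $G=g_k-g_\infty$. Conditioning on
$\omega_2\omega_3\dots$ shows that $\E2^{-G}\le1$. The function
\[
\Phi=2^{-G}-1+G\ln2
\]
is nonnegative, and thus $0\le\E\Phi\le\E G=H_k-H$. The ratio
$(2^{-z}-1+z\ln2)/z$ is bounded away from zero for $z\ge\epsilon$. So
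$G\le\epsilon+c\,\Phi$ for a constant $c$ depending only on $\epsilon$. By the
maximal inequality, outside a set of measure at most $(c/\epsilon)(H_k-H)$,
\begin{equation}\label{s2}
A_ng_\infty\ge A_ng_k-2\epsilon\quad\text{for all }n.
\end{equation}

By stationarity and the chain rule,
$2^{-nA_ng_\infty(\omega)}=P(\omega^n\mid\omega_{n+1}\omega_{n+2}\dots)$ almost
surely. Conditioning on $\omega_{n+1}\omega_{n+2}\dots$ gives
$\E\bigl[P(\omega^n)2^{nA_ng_\infty}\bigr]\le1$. By Markov's inequality,
outside a set of measure at most $\sum_{n>k^2}2^{-\epsilon n}=O(2^{-k})$,
\begin{equation}\label{s3}
-\tfrac1n\log P(\omega^n)>A_ng_\infty-\epsilon\quad\text{for all }n\ge N(k).
\end{equation}
If $2^{1-k}\le\epsilon$, inequalities (\ref{s1})--(\ref{s3}) imply
$P(\omega^n)<2^{-qn}$ for all $n\ge N(k)$. Adding the measures of the three
exceptional sets gives the required bound. The finitely many remaining values
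of $k$ are covered by increasing $C$.
$\bigtriangleup$

\end{document}
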